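# Weak odd anharmonicity prevents the stationary trapping of high-frequency discrete breathers in a monatomic chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The trapping of strongly localized discrete breathers in the infinite Fermi–Pasta–Ulam chain is treated analytically. It is proved that, at every frequency between 1.5 and 4 times the top phonon frequency, an arbitrarily weak cubic anharmonicity destabilizes the pinning mode of the bond-centred breather. The growth rate is quadratic in the odd force constants. As a consequence, the finite-energy initial conditions that end in this trapped state form a set of probability zero.

## 1. Introduction.

An anharmonic atomic chain supports localized vibrations with frequencies above the phonon band, known as discrete breathers (DBs) [1,2]. Their existence is proved in [3,4]. In the chain with hard quartic anharmonicity the site-centred DB is unstable and the bond-centred one is stable [5]. A narrow moving DB therefore tends to end its motion on a bond. Its small oscillations about that position, the pinning mode, form one of the linear local modes described in [6].

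Shelkan, Klopov and Hizhnyakov [7] found in molecular dynamics runs that small odd terms in the potential delay this trapping by orders of magnitude. They examined DBs with 1.5, 2 and 2.5 times the top phonon frequency. Finite runs cannot tell whether the trapping is postponed or excluded.

There is also numerical evidence that a cubic term destabilizes the bond-centred DB [3,8]. Most of the unstable multipliers seen in [8] are finite-size effects. Survival of an instability in the infinite chain was indicated there for a strong cubic term, but not proved. Recent simulations [9] at the lowest of the above frequencies show growing local modes and combination frequencies inside the phonon band. Computer-assisted proofs of stability or instability exist for individual DBs [10], but they leave undecided a case with a mode of negative Krein signature in the continuous spectrum. Such a mode is expected to grow if its golden-rule coupling to the continuum is nonzero [11,12]; see [13] for a nonlinear version for breathers. The difficulty is to verify this condition for a DB of large amplitude, which has no small parameter.

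In this communication the condition is verified for the potential of [7], on a frequency interval containing all three values used there. This gives the instability in the infinite chain, with no threshold in the cubic constant, and its rate. It also shows that trapping into the stationary state is almost surely excluded for all time. No simulations are used. All numbers below are values of elementary expressions, rounded in the safe direction.

## 2. Analytical calculations and results.

Consider an infinite chain of unit masses with displacements $u_n$, bond distortions $x_n=u_n-u_{n-1}$ and pair potential

$$V(x)=\tfrac12x^2+\tfrac13k_3x^3+\tfrac14x^4+\tfrac15k_5x^5. \tag{1}$$

The top phonon frequency is 2. A state has finite energy if $(x,\dot u)\in\ell^2\times\ell^2$. Put $|k|=|k_3|+|k_5|$.

**Theorem 1.** *For $3\le\omega\le8$ and small $|k|$, the chain has an exponentially localized bond-centred DB of frequency $\omega$, continuous in $\omega$ and analytic in $k$. At $k=0$ its pinning mode has a real frequency $\omega-\Omega$, with $0<\Omega<\omega/4$. There are continuous real functions $\gamma_3(\omega)>0$ and $\gamma_5(\omega)$, and a rate*

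$$\Gamma=(\gamma_3k_3+\gamma_5k_5)^2+O(|k|^4), \tag{2}$$

*such that, whenever $\Gamma>0$, the equations linearized about the DB have a finite-energy solution growing like $e^{\Gamma t}$. The smallness condition and the remainder are uniform in $\omega$.*

In particular, there is $k_0>0$ such that all these DBs are unstable when

$$0<|k_3|<k_0,\qquad |k_5|\le k_0|k_3|. \tag{3}$$

Call an initial state *$r$-trapped* if its solution exists for all $t\ge0$ and, for all large $t$, stays within distance $r$ of the orbit of one of these DBs. Any $\omega\in[3,8]$ and any central bond are allowed. The distance is measured in the supremum norm, so the DB may first travel and may emit any amount of radiation that disperses.

**Theorem 2.** *Under (3) there is $r>0$ such that the $r$-trapped finite-energy states lie in countably many Lipschitz hypersurfaces of $\ell^2\times\ell^2$. They form a meagre set, which is null for every nondegenerate Gaussian measure.*

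We first construct the DB and its pinning mode in the even chain. We then show that the cubic term couples this mode to sound, and deduce the theorems.

**Notation.** Put $\tau=\omega t$, $x_n=\omega X_n$ and $\mu=\omega^{-2}\in[1/64,1/9]$. The equations of motion become

$$X''+D\big(f(X)+\kappa_3X^2+\kappa_5X^4\big)=0,\qquad f(X)=\mu X+X^3, \tag{4}$$

where $\kappa_3=k_3/\omega$, $\kappa_5=k_5\omega$ and $(DF)_n=2F_n-F_{n-1}-F_{n+1}$. Also let $(LF)_n=2F_n+F_{n-1}+F_{n+1}$.

For $h=\sum h_me^{im\tau}$, the mean is $\langle h\rangle$ or $\bar h$, and $h^\perp=h-\bar h$. We write $[h]$ for the coefficient of $\cos\tau$, and

$$\|h\|^2=\sum|h_m|^2,\qquad \|h\|_\sigma^2=\sum(m-\sigma)^2|h_m|^2 .$$

The operator $K_\sigma$ divides $h_m$ by $(m-\sigma)^2$, and $K=K_0$. The relation $h\succeq0$ means that all $h_m\ge0$. Sums, products and $K_\sigma$ preserve it.

**The breather of the even chain.** Let $\mathcal S$ be the convex cone of functions $w=a(\cos\tau+h)$, where $a\ge0$ and $h\succeq0$ is a combination of $\cos3\tau,\cos5\tau,\dots$ with $h(0)\le\eta=0.06$.

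**Lemma 1.** *Let $0\ne w\in\mathcal S$ and $s=[w^3]/a$. Then:*

1. *$0.75a^2\le s\le0.81a^2$ and $Kf(w)\in\mathcal S$.*
2. *$\|wy\|^2\le1.025\,s\,\|y'\|^2$ if $y$ has only odd harmonics.*
3. *$\|wz\|\le0.4a\|z'\|$ if $z$ has only even harmonics and zero mean.*

*Proof.* Take $a=1$. The four terms of $w^3=\cos^3\tau+3h\cos^2\tau+3h^2\cos\tau+h^3$ are $\succeq0$. Their first harmonics are $3/4$ and at most $3\eta/4$, $3\eta^2$, $\eta^3$. Their higher harmonics, divided by $m^2$, sum to at most $1/36+\eta/5+(3\eta^2+\eta^3)/9<3\eta/4$. This proves part 1.

The best constant in part 2 is the norm of $K^{1/2}w^2K^{1/2}$. Its matrix on cosines is nonnegative and dominates its matrix on sines. The first diagonal entry is at most $s$. The rest of the first column has length at most $(1/4+\sqrt{1.5}\,\eta+\eta^2)/3\le0.1454s$. The remaining block has norm at most $(1+\eta)^2/9\le0.1665s$. The $2\times2$ matrix of these bounds has norm below $1.025s$.

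In part 3, positive and negative harmonics contribute separately. If $z_j$, $j\ge1$, is the modulus of harmonic $2j$, the contribution to $\|z\cos\tau\|^2$ is at most $\frac12\sum(z_j^2+z_jz_{j+1})$. Use $z_1z_2\le0.09z_1^2+2.78z_2^2$, and $2z_jz_{j+1}\le z_j^2+z_{j+1}^2$ for $j\ge2$. This gives $\|z\cos\tau\|\le0.37\|z'\|$. Finally, $\|hz\|\le0.03\|z'\|$. ∎

The DB will be sought in the class $\mathcal C$ of sequences $w_n=w_{-n}\in\mathcal S$ with

$$w_0\ne0,\qquad \tfrac12w_0\preceq w_1\preceq\rho w_0,\qquad w_{n+1}\preceq\lambda w_n\quad(n\ge1).$$

The constants $\rho,\lambda$ are taken from Table 1. Define

$$p_1=\frac{\rho^3/2+\mu\rho(1-\rho^2)}{1+\rho^3},\qquad p_2=\mu\rho\lambda(1-\lambda^2)+\lambda^3p_1,\qquad \vartheta=2+\frac{\mu}{1-2\mu},$$

$$S=\frac{1-\mu/\rho-\mu\vartheta}{\rho^{-3}+\vartheta},\qquad \alpha_n=\mu+3.075\lambda^{2n-2}S,\qquad \delta=\frac{\alpha_2}{1-2.16\alpha_2}.$$

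We need the three inequalities

$$I_1:=\tfrac12+p_1+p_2\le\rho,\qquad I_2:=2(1-\lambda)p_1+4p_2\le\lambda,\qquad \Phi:=\alpha_1(2+\delta)<1. \tag{5}$$

*Table 1. Upper bounds for $I_1,I_2$ at the right end and for $S,\Phi$ at the left end of each interval.*

| $\mu$ | $\rho$ | $\lambda$ | $I_1$ | $I_2$ | $S$ | $\Phi$ |
|---|---|---|---|---|---|---|
| [1/64, 0.040] | 0.611 | 0.195 | 0.61071 | 0.1911 | 0.14733 | 0.9540 |
| [0.040, 0.068] | 0.633 | 0.232 | 0.63271 | 0.2309 | 0.14285 | 0.9939 |
| [0.068, 0.085] | 0.648 | 0.260 | 0.64774 | 0.2582 | 0.13100 | 0.9981 |
| [0.085, 0.096] | 0.658 | 0.278 | 0.65793 | 0.2771 | 0.12332 | 0.9989 |
| [0.096, 0.103] | 0.665 | 0.291 | 0.66492 | 0.2901 | 0.11818 | 0.9991 |
| [0.103, 0.108] | 0.670 | 0.300 | 0.66998 | 0.2996 | 0.11494 | 0.9997 |
| [0.108, 1/9] | 0.6735 | 0.307 | 0.67343 | 0.3060 | 0.11251 | 0.9997 |

Within a row, $I_1$ and $I_2$ increase with $\mu$, while

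$$dS/d\mu\le-\frac{2+1/\rho}{\rho^{-3}+\vartheta}\le-0.53 .$$

Thus $\alpha_1<1/2$, $\alpha_2\le0.144$, $\delta\le0.21$, and $\alpha_n\le0.115$ for $n\ge3$. Also $d\alpha_1/d\mu\le-0.62$ and $d\delta/d\mu\le2.2$, so $\Phi$ decreases. Hence (5) holds throughout each row.

**Lemma 2.** *At $k=0$, Eq. (4) has a solution $X_n=(-1)^nw_n$ with $w\in\mathcal C$. For every such solution, $a_n=[w_n]$ and $b_n=a_n^2$ satisfy*

$$b_0\le\tfrac{16}{27}(1-3\mu),\qquad 0.168-0.55\mu\le b_1\le0.197,\qquad \mu+1.5b_1\le\tfrac13,$$

$$b_2\le\min(0.0142,\ \mu/2),\qquad a_{n+1}\le1.35(\mu+0.012)a_n\le a_n/6\quad(n\ge2). \tag{6}$$

*Proof.* We must solve $w=KLf(w)$. Put $P_n=Kf(w_n)$ and $\varphi_n=[f(w_n)]$. Given $w\in\mathcal C$, rescale it by the unique positive factor for which $a_0=2(\varphi_0+\varphi_1)$, and set $\tilde w=LP$. We show that $\tilde w\in\mathcal C$.

The normalization gives $1/2\le1.68\mu+1.06b_0$, and so $\mu+1.5b_0\ge1/2$. On harmonics $m\ge3$ we have $f(w_0)\succeq(\mu+1.5b_0)w_0$. Therefore $Kw_0\preceq\tilde w_0$, with equality in the first harmonic. Now

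$$P_1\preceq\mu\rho(1-\rho^2)Kw_0+\rho^3P_0,\qquad P_0=\tfrac12\tilde w_0-P_1,\qquad P_2\preceq\mu\lambda(1-\lambda^2)Kw_1+\lambda^3P_1 .$$

Hence $P_1\preceq p_1\tilde w_0$ and $P_2\preceq p_2\tilde w_0$. Also $P_{n+1}\preceq\lambda P_n$ for $n\ge1$. By (5),

$$\tilde w_1=\tfrac12\tilde w_0+P_1+P_2\preceq\rho\tilde w_0,\qquad \tilde w_2-\lambda\tilde w_1\preceq(1-\lambda)P_1+2P_2-\tfrac\lambda2\tilde w_0\preceq0 .$$

The remaining order conditions are immediate, and $\tilde w_n\in\mathcal S$ by Lemma 1.

After division by $a_0$ we obtain a continuous self-map of the closed bounded convex set $\{w\in\mathcal C:a_0=1\}$, taken in the $\ell^1$ norm of all Fourier coefficients. The map is compact because of $K$ and the geometric decay in $n$. Schauder's theorem gives a solution.

For any solution, $a_n=(L\varphi)_n$. The equation at $n=0$ and $w_1\succeq w_0/2$ give the bound on $b_0$. Put $s_1=[w_1^3]/a_1$. In the equation at $n=1$ use

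$$\varphi_0\ge(\mu/\rho+s_1/\rho^3)a_1,\qquad \varphi_2\ge\mu a_2\ge\frac{\mu\varphi_1}{1-2\mu}.$$

The result is $s_1\le S$. Thus $b_1\le4S/3$ and $b_2\le4\lambda^2S/3$. Since $S$ and $\mu+2S$ decrease within each row, the upper bounds on $b_1$, $\mu+1.5b_1$ and $b_2$ follow from the table. For $n\ge3$,

$$a_n\le(\mu+0.012)a_{n-1}+2.307\cdot0.1122\,a_n,$$

which gives the decay estimate.

Finally, $a_0\le2(a_1-\varphi_1)\le2ua_1$, where $u=1-\mu-0.75b_1$. The equation at $n=1$ then yields

$$1\le2\mu u+6.48b_1u^3+2\mu+1.62b_1+0.307(\mu+0.012).$$

The right side increases with $b_1\in[0,0.2]$. At $b_1=0.168-0.55\mu$ it is convex in $\mu$, with values below $0.994$ at $\mu=1/64$ and $0.980$ at $\mu=1/9$. This proves the lower bound on $b_1$. ∎

The time-dependent spring constants are $A_n=\mu+3w_n^2\succeq0$. By (6),

$$\|A_0\|_\infty\le2,\quad \|A_1\|_\infty\le0.71,\quad \|A_2\|_\infty\le\mu+0.048\le0.16,\quad \|A_n\|_\infty\le0.1125\ \ (n\ge3),$$

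$$0.25\le\bar A_1\le0.335,\qquad \mu\le\bar A_n\le\mu+0.0214\le0.133\ \ (n\ge2). \tag{7}$$

Since $A_n$ has only even harmonics, the linearized equations at $k=0$ do not mix odd and even harmonics.

**The pinning mode.** Antisymmetric perturbations of the bond distortions vanish at $n=0$, so we regard them as sequences on $n\ge1$. A perturbation $(-1)^ne^{-i\sigma\tau}y_n(\tau)$ with odd harmonics solves the linearized equations if $y=K_\sigma LAy$. Let $\beta(\sigma)$ be the top of the spectrum of $A^{1/2}K_\sigma LA^{1/2}$ on these sequences.

**Lemma 3.** *The solution of Lemma 2 is unique in $\mathcal C$, and $1-KLA$ is invertible on symmetric sequences of odd cosine harmonics. There is $\sigma_*\in(0,1/4)$ with $\beta(\sigma_*)=1$ and $\beta'(\sigma_*)>0$. This eigenvalue is isolated and simple, and $y\succeq0$. With $Y_n=\|y_n\|$,*

$$\langle w_ny_n\rangle\ge0.485a_nY_n\ \ (n=1,2),\qquad Y_3\le3.41(\mu+0.048)Y_2,\qquad Y_{n+1}\le0.39Y_n\ \ (n\ge3). \tag{8}$$

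*Proof.* In terms of displacement amplitudes $U_n$, $n\ge0$, the number $\beta(\sigma)$ is the supremum of

$$Q(U)=\sum_{n\ge1}\langle A_n|U_{n-1}+U_n|^2\rangle\qquad\text{subject to}\qquad\sum_{n\ge0}\|U_n\|_\sigma^2=1 .$$

*Step 1: $\beta(0)<1$.* Put $v_n=\|U_n'\|$. The best constant in Lemma 1(2) is monotone in the order $\preceq$, so $Q\le\sum\alpha_n(v_{n-1}+v_n)^2$.

We use $\alpha(v+v')^2\le\theta v^2+\theta'v'^2$, which holds if $\alpha(1/\theta+1/\theta')\le1$. Take $\theta'=1/1.16$ for $n\ge2$. Take $\theta=\delta/(1+\delta)$ for $n=2$ and $\theta=0.16/1.16$ for $n\ge3$. Then

$$\sum_{n\ge2}\alpha_n(v_{n-1}+v_n)^2\le\frac{\delta v_1^2}{1+\delta}+\sum_{n\ge2}v_n^2,\qquad \alpha_1(v_0+v_1)^2\le\Phi\Big(v_0^2+\frac{v_1^2}{1+\delta}\Big). \tag{9}$$

Since $\Phi<1$, the argument still works after all $\alpha_n$ are multiplied by a factor slightly above 1. Thus $\beta(0)<1$.

*Step 2: symmetric perturbations.* Here the form is $2\langle A_0U_0^2\rangle+Q(U)$. Impose the single constraint $[U_0]=0$, so that $\|U_0\|\le v_0/3$. The added term is at most $\frac49v_0^2$. The term $n=1$ is at most

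$$\big(\tfrac13\sqrt{0.71}\,v_0+\sqrt{0.5}\,v_1\big)^2\le0.76\big(\tfrac59v_0^2+0.82v_1^2\big).$$

Together with the first inequality in (9), this shows that the second min–max value is below 1. The first exceeds 1, as testing with the DB itself shows. Hence $1-KLA$ is invertible.

The difference of two solutions $w,\hat w$ solves the same linear problem with $A$ replaced by $\mu+w^2+w\hat w+\hat w^2$. This coefficient is at most the average of the two original ones, and testing with $w$ again gives a value above 1. So $w=\hat w$. The classes in Table 1 are nested, and uniqueness and compactness make $w$ continuous in $\mu$.

*Step 3: $\beta(1/4)>1$.* The matrix of $K_\sigma LA$ is nonnegative, so it suffices to consider the block $n=1$, $m=\pm1$. By (6), the diagonal and off-diagonal entries of $2A_1$ are at least $0.504+0.35\mu$ and $0.252-0.825\mu$. The spectral radius exceeds 1 because

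$$\big(\tfrac9{16}-0.504-0.35\mu\big)\big(\tfrac{25}{16}-0.504-0.35\mu\big)<(0.252-0.825\mu)^2 .$$

Each $(m-\sigma)^{-2}$ is convex in $\sigma$, and hence so is $\beta$. It therefore crosses 1 exactly once in $(0,1/4)$, with positive slope. The essential spectrum does not exceed $4\mu/(1-\sigma)^2\le64/81$. Simplicity and positivity follow from the Perron–Frobenius theorem.

*Step 4: the shape of the mode.* We have $\|K_\sigma\|\le16/9$ on odd harmonics. By (7), $Y_n\le0.2(Y_{n-1}+2Y_n+Y_{n+1})$ for $n\ge4$. The maximum principle gives the last bound in (8). The equation at $n=3$ gives the middle one, and in particular $Y_3\le0.543Y_2$.

From $y_1=K_\sigma(2A_1y_1+A_2y_2)$ and the equation at $n=2$ we get $y_1\preceq2y_2$ and $K_\sigma A_1y_1\preceq y_1/2$. Thus $Y_1\le2Y_2$ and $Y_2\le Y_1/2+0.68Y_2$, so $Y_2\le1.6Y_1$.

On harmonics $|m|\ge3$, $\|K_\sigma\|\le16/121$. The equations at $n=1,2$ then bound the norm of this part of $y_n$ by $0.24Y_n$. The two nonnegative coefficients with $m=\pm1$ therefore sum to at least $0.97Y_n$. This gives the first bound in (8). ∎

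We set $\Omega=\omega\sigma_*$. Since $\Omega<\omega/4\le2$, this frequency lies inside the phonon band. Write $\Omega=2\sin(q/2)$ with $0<q<\pi$.

**Static load and sound near the breather.** A perturbation $e^{-i\sigma\tau}z_n(\tau)$ with even harmonics obeys

$$(m-\sigma)^2z_{n,m}=(DF)_{n,m},\qquad F_n=A_nz_n. \tag{10}$$

**Lemma 4.** *(a) At $\sigma=0$ there is a unique bounded symmetric solution $Z$ with $\langle A_nZ_n\rangle=1$ for all $n$. The functions $\xi_n=\bar A_nZ_n-1$ satisfy*

$$\|w_1\xi_1\|\le0.165a_1,\quad \|\xi_1\|_\infty\le0.54,\qquad \|w_n\xi_n\|\le0.035a_n,\quad \|\xi_n\|_\infty\le0.094\ \ (n\ge2).$$

*(b) At $\sigma=\sigma_*$, any nonzero bounded antisymmetric solution with real Fourier coefficients can be normalized by $\bar F_1=1$. With $\chi_n=\bar A_nz_n-\bar F_n$, it then satisfies*

$$\bar F_2\ge1.69,\quad \|w_1\chi_1\|\le0.18a_1,\qquad |\bar F_n|\le2.65^{n-2}\bar F_2,\quad \|w_n\chi_n\|\le0.134a_n\ \ (n\ge2).$$

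*Moreover, $\bar F_n=R\sin(qn+\theta_0)+o(1)$ with $R>0$.*

*Proof.* Put $e_n=A_n/\bar A_n-1$ and $C_nz^\perp=A_n(z^\perp-\langle e_nz^\perp\rangle)$. Then

$$z_n=\bar F_n/\bar A_n+z_n^\perp-\langle e_nz_n^\perp\rangle,\qquad z^\perp=K_\sigma D(\bar Fe+Cz^\perp). \tag{11}$$

By Lemma 1(3), the quadratic form of $C_n$ lies between 0 and $(\mu/4+0.48b_n)\|z'\|^2$. For $0\le\sigma\le1/4$ we have $\|z'\|\le\frac87\|z^\perp\|_\sigma$. So the form is at most $g_n\|z^\perp\|_\sigma^2$, where

- $g_0=0.276$, $g_1=0.105$ and $g_n=0.035$ for $n\ge2$, in case (a);
- $g_1=0.1372$ and $g_n=0.0458$ for $n\ge2$, in case (b).

Let $\zeta_n=\|z_n^\perp\|_\sigma$ and $\|h\|_*=\|K_\sigma^{1/2}h\|$. From (11),

$$\zeta_n\le d_n+(Lg\zeta)_n,\qquad d_n=\|(D(\bar Fe))_n\|_* . \tag{12}$$

The matrix $Lg$ is a contraction in the supremum norm, with weights $(1.6,1.23,0.65,0.65,\dots)$ in case (a) and constant weights in case (b). By Schur's test its spectral radius on $\ell^2$ is also below 1. Hence the mean forces determine $z$, and any supersolution of (12) bounds $\zeta$.

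Write $e_n=c_n\cos2\tau+\hat e_n$, where $c_n=1.5b_n/\bar A_n$ and $\hat e_n=2c_n(2h_n\cos\tau+h_n^2)^\perp$. Here $w_n=a_n(\cos\tau+h_n)$. In case (a), $\|\cos2\tau\|_*\le0.354$ and $\|\hat e_n\|_*\le0.05c_n$. In case (b) these constants become $0.362$ and $0.052$. From (6) and $b_1\le b_0\le4b_1$,

$$c_0\le1,\quad -0.004\le c_0-c_1\le0.34,\quad 0.47\le c_1\le0.95,\quad c_2\le\tfrac37,\quad c_n\le0.021\cdot36^{3-n}\ \ (n\ge3).$$

The constant $\langle e_nz^\perp\rangle$ is the $w_n^2$-weighted mean of $z^\perp$ times a factor in $[0,1]$. Subtracting it cannot increase the weighted norm, so

$$\|w_n(z^\perp-\langle e_nz^\perp\rangle)\|\le0.4a_n\|z'\|. \tag{13}$$

*(a)* Estimate the terms $(Dc)_n\cos2\tau$ and $(D\hat e)_n$ separately. This gives $d_1\le0.505$, and $d_n\le0.44$ for all other $n\ge0$. The weight sequence above is then a supersolution of (12). The claims follow from (7), (13) and $\|z_n^\perp\|_\infty\le0.907\zeta_n$.

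*(b)* Normalize first by $\sup_n3^{1-n}|\bar F_n|=1$. Then $d_1\le1.33$ and all $d_n\le1.54$, so (12) gives $\zeta_n\le2.2$. The component $m=0$ of (10) reads

$$\bar F_{n+1}=(2-t_n)\bar F_n-\bar F_{n-1}+r_n,\qquad t_n=\sigma^2/\bar A_n,\quad r_n=\sigma^2\langle e_nz_n^\perp\rangle. \tag{14}$$

Here $\bar F_0=0$, $0<t_n<4$, $t_1\le1/4$ and $|r_n|\le0.057c_n$. Thus the supremum can be attained only at $n=1$, and we may take $\bar F_1=1$. Then $1.69\le\bar F_2\le2.06$, and induction in (14) bounds the other $\bar F_n$.

Now $0\le\bar F_2c_2\le2c_1$, which improves the first source bound to $d_1\le0.828c_1$. By (12),

$$0.725\,\bar A_1\zeta_1\le0.828\cdot1.5b_1+0.335\cdot0.0458\cdot2.2,$$

so $\bar A_1\zeta_1\le0.385$. The bounds on $\chi_n$ follow from (13).

Finally, write (14) as $\bar F_{n+1}-2\cos q\,\bar F_n+\bar F_{n-1}=T_n$. For $n\ge3$,

$$|T_n|\le c_n(4.02|\bar F_n|+0.057)\le0.23\cdot0.074^{n-3}\bar F_2 .$$

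This gives the stated asymptotic form with $R\ge0$. If $R=0$, then $\bar F_2=\sum_{n\ge3}T_n\sin(q(n-2))/\sin q$. The sum is at most $\sum_{n\ge3}(n-2)|T_n|\le0.27\bar F_2$, which is impossible. ∎

**The coupling does not vanish.**

**Lemma 5.** *With $y$, $Z$ and $z$ as above,*

$$M=\sum_{n\ge1}M_n>0,\qquad M_n=\langle w_ny_nZ_nz_n^*\rangle .$$

*Proof.* All Fourier coefficients are real, so $M_n$ is real. We have $\bar A_n^2M_n=\langle w_ny_n(1+\xi_n)(\bar F_n+\chi_n^*)\rangle$. By the Cauchy–Schwarz inequality,

$$\big|\bar A_n^2M_n-\bar F_n\langle w_ny_n\rangle\big|\le Y_n\big(|\bar F_n|\,\|w_n\xi_n\|+(1+\|\xi_n\|_\infty)\|w_n\chi_n\|\big).$$

Lemmas 3 and 4 give

$$\bar A_1^2M_1\ge(0.485-0.165-1.54\cdot0.18)\,a_1Y_1>0,$$

$$\bar A_2^2M_2\ge\Big(0.485-0.035-\frac{1.094\cdot0.134}{1.69}\Big)\bar F_2a_2Y_2\ge0.363\,\bar F_2a_2Y_2 .$$

For $n\ge3$ we use $\mu^2|M_n|\le1.094(0.709|\bar F_n|+0.134)a_nY_n$. By (6) and (8), these terms are dominated by a geometric series of ratio $2.65\cdot0.39/6$. Hence

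$$\bar A_2^2\sum_{n\ge3}|M_n|\le2.59\,G(\mu)\,\bar F_2a_2Y_2,$$

$$G(\mu)=(1+0.0214/\mu)^2\cdot1.35(\mu+0.012)\cdot3.41(\mu+0.048).$$

The function $G$ is convex, with $G(1/64)<0.046$ and $G(1/9)<0.129$. Since $2.59\cdot0.129<0.363$, the term $M_2$ exceeds the whole tail. ∎

**The chain with odd anharmonicity: proof of Theorem 1.**

*Continuation of the DB.* Solve the oscillating part of (4) together with the condition of zero mean force in every bond. Work with sequences that are symmetric in $n$ and even in $\tau$. At $k=0$ the linearization is invertible on $\ell^2(H^1)$: on odd harmonics by Lemma 3, and on even harmonics by (11) and (12). It stays invertible with a small exponential weight in $n$.

The implicit function theorem gives an exponentially localized DB $X^k$, analytic in $k$. Local uniqueness gives $X^{-k}(\tau)=-X^k(\tau+\pi)$. Hence the even harmonics of its spring constants $A^k>0$ are even in $k$, and the odd harmonics are odd in $k$.

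Let $X^{(1)}=\partial X^k/\partial\kappa_3$ at $k=0$. Differentiating the equations shows that $1+3X^{(1)}$ solves (10) with $\sigma=0$ and mean force $\mu$. It therefore equals $\mu Z$. This expresses the equivalence of a cubic term and a static load, noted in [8]. Consequently,

$$\partial A_n^k/\partial\kappa_3\big|_{k=0}=2X_n(1+3X_n^{(1)})=2\mu(-1)^nw_nZ_n . \tag{15}$$

*The Floquet problem.* Write an antisymmetric perturbation of the forces as $e^{-i\sigma\tau}F_n(\tau)$, $n\ge1$. It solves the linearized equations if

$$\mathcal LF:=\big(1/A^k-K_\sigma D\big)F=0 .$$

For real $\sigma$, $\mathcal L$ is self-adjoint for the product $(F,F')=\sum_n\langle F_n^*F'_n\rangle$. Let $\mathcal L_o$ and $\mathcal L_e$ be its diagonal blocks on odd and even harmonics. They are even in $k$. The off-diagonal block $W$ is multiplication by the odd-harmonic part of $1/A^k$. It is odd in $k$ and decays exponentially in $n$.

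*Inversion of $\mathcal L_e$.* On harmonic $m$, the free operator $\mathcal L_0=1/\mu-K_\sigma D$ has the inverse

$$\mu+\mu^2D\big((m-\sigma)^2-\mu D\big)^{-1}.$$

Near $\sigma_*$, only $m=0$ is resonant. With $\sigma^2=4\mu\sin^2(q/2)$ and $\operatorname{Im}\sigma>0$, the kernel of $(D-\sigma^2/\mu)^{-1}$ is

$$\sin(q\min(n,j))\,e^{iq\max(n,j)}/\sin q .$$

Let $H_\pm$ be the spaces with norm $(\sum e^{\pm2\varepsilon n}\|F_n\|^2)^{1/2}$, for small $\varepsilon>0$. Then $\mathcal L_0^{-1}:H_+\to H_-$ continues analytically to a full neighbourhood of $\sigma_*$.

At $k=0$, the equation $\mathcal L_eF=\psi$ becomes

$$F+\mathcal L_0^{-1}(1/A-1/\mu)F=\mathcal L_0^{-1}\psi .$$

The operator on the left is $\mu/A$ plus a compact operator on $H_-$, so it is Fredholm of index zero. At $\sigma=\sigma_*$, every solution has the outgoing form $F_n=Be^{iqn}+o(1)$. Summation by parts gives

$$\operatorname{Im}(F,\psi)=|B|^2\sin q/\sigma_*^2 . \tag{16}$$

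If $\psi=0$, then $B=0$. Lemma 4(b), applied to the real and imaginary parts of the Fourier coefficients, then gives $F=0$. Thus $\mathcal L_e^{-1}:H_+\to H_-$ exists and is analytic in $(\sigma,k)$ near $(\sigma_*,0)$.

At $(\sigma_*,0)$, the sequence $\sin qn-\mathcal L_e^{-1}(1/A-1/\mu)\sin qn$ is a bounded solution of (10) in the force variable. It is nonzero because it contains an incoming wave. So the real solution $F^s=Az$ of Lemma 4(b) exists. Summation by parts against it gives

$$|(F^s,\psi)|=|B|R\sin q/\sigma_*^2 . \tag{17}$$

*The growth rate.* Eliminating the even harmonics leaves the analytic family $\mathcal L_o-W\mathcal L_e^{-1}W$ on the unweighted space. At $(\sigma_*,0)$ it has the isolated simple eigenvalue zero. The eigenvector is $F_n^p=(-1)^nA_ny_n$, which we normalize to unit length. By Lemma 3,

$$J=(F^p,\partial_\sigma K_\sigma DF^p)>0,$$

because $J$ is a positive multiple of $\beta'(\sigma_*)$.

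The perturbed eigenvalue is even in $k$, and its $\sigma$-derivative at $(\sigma_*,0)$ is $-J$. It therefore vanishes at a unique nearby $\sigma(k)$, and

$$J(\sigma(k)-\sigma_*)=N(k)-(\psi,\mathcal L_e^{-1}\psi)+O(|k|^4).$$

Here $N$ is a real quadratic form coming from $\mathcal L_o$, $\psi$ is the part of $WF^p$ linear in $k$, and $\mathcal L_e^{-1}$ is taken at $(\sigma_*,0)$. By (16) and (17),

$$\operatorname{Im}\sigma(k)=\frac{\sigma_*^2\,|(F^s,\psi)|^2}{JR^2\sin q}+O(|k|^4).$$

The quantity $(F^s,\psi)$ is a real linear form in $\kappa_3,\kappa_5$. By (15), its $\kappa_3$-coefficient is $-2\mu M$. Thus $\Gamma=\omega\operatorname{Im}\sigma(k)$ has the form (2), with

$$\gamma_3=\frac{2\mu\sigma_*M}{R\sqrt{\omega J\sin q}}>0 \tag{18}$$

by Lemma 5.

When $\operatorname{Im}\sigma>0$ we have $\operatorname{Im}q>0$. The solution then decays exponentially in $n$, and so do the velocities obtained by integrating the forces. It has finite energy and grows like $e^{\Gamma t}$. Every step is continuous and locally uniform in $\mu$, so compactness of $[1/64,1/9]$ gives the uniformity. ∎

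**Absence of trapping: proof of Theorem 2.** Fix one of the unstable DBs. The local flow is smooth both in $\ell^2\times\ell^2$ and in $\ell^\infty\times\ell^\infty$.

In the latter space the harmonic propagator grows at most polynomially in time, since its Fourier symbol is smooth and unitary. The monodromy operator of the DB differs from it by a compact operator, because $V''(x_n(t))\to1$ as $|n|\to\infty$. Its spectrum outside the unit circle thus consists of isolated eigenvalues of finite multiplicity. By Theorem 1 there is at least one, with a finite-energy eigenvector.

Take the section $\dot u_0=0$ at the turning point $\tau=0$, where $\ddot u_0\ne0$. Split the spectrum of the linearized return map by a circle of radius greater than 1, with that eigenvalue outside. Let $\pi_u$ and $\pi_s$ be the outer and inner spectral projections. In an adapted norm, and in a small supremum-norm ball, the return map preserves the condition

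$$|\pi_u\Delta|>|\pi_s\Delta| \tag{19}$$

on the difference $\Delta$ of two points. It also multiplies $|\pi_u\Delta|$ by at least a fixed factor greater than 1. Let $E$ be the set of points all of whose forward iterates stay in the ball. No two points of $E$ satisfy (19). If $r$ is small, every solution $r$-trapped by this DB eventually crosses the section in $E$.

Consider a finite-energy initial state and one such crossing time. The map $\Psi$ from nearby initial states to their crossing points is a $C^1$ submersion in the $\ell^2$ topology. The range of $\pi_u$ contains a real nonzero finite-energy vector. Choose a direction that $d\Psi$ maps to it.

In a small neighbourhood, two initial states whose difference lies in a narrow cone about this direction have images satisfying (19). They cannot both lie in $\Psi^{-1}(E)$. Hence $\Psi^{-1}(E)$ is locally contained in a Lipschitz hypersurface. By separability, countably many neighbourhoods cover all initial states and crossing times.

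There are countably many central bonds. By continuity in $\omega$ and compactness, finitely many frequencies suffice once $r$ is decreased. This proves the first assertion.

A Lipschitz hypersurface is nowhere dense. It meets every line in an open cone of directions at most once. For a nondegenerate Gaussian measure this cone contains a Cameron–Martin direction, along which the conditional measures have no atoms. Fubini's theorem shows that the hypersurface is null. ∎

## 3. Conclusion

We have shown that an arbitrarily weak cubic anharmonicity destabilizes the state into which a high-frequency DB is trapped, for all $3\le\omega\le8$. The mechanism is the following. An oscillation of the DB position modulates the static distortion produced by the odd terms, and so emits sound at the frequency $\Omega$. The pinning mode has Krein signature opposite to that of the sound, so the emission amplifies it. The rate is given by (2) and (18). For almost every finite-energy initial state, the DB never settles into a stationary bond-centred vibration in this frequency range.

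The results have the following limits:

- The constant $k_0$ is not explicit, so the particular values of $k_3$ simulated in [7] are not shown to satisfy (3).
- At a fixed frequency, the instability holds along every line through the origin of the $(k_3,k_5)$ plane except possibly one. That line is not the $k_3$ axis, but we have not excluded that it is the $k_5$ axis.
- Theorem 2 gives no lower bound on the distance travelled. It allows a DB to keep oscillating with finite amplitude about one bond, or to radiate until its frequency falls below 3, as observed in [9].
- The stability inversion at finite $k_5$ reported in [7] is not treated.

**References**

1. A. J. Sievers and S. Takeno, Phys. Rev. Lett. **61**, 970 (1988).
2. J. B. Page, Phys. Rev. B **41**, 7835 (1990).
3. S. Aubry, G. Kopidakis and V. Kadelburg, Discrete Contin. Dyn. Syst. B **1**, 271 (2001).
4. G. James, J. Nonlinear Sci. **13**, 27 (2003).
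5. K. W. Sandusky, J. B. Page and K. E. Schmidt, Phys. Rev. B **46**, 6161 (1992).
6. V. Hizhnyakov, A. Shelkan, M. Klopov, S. A. Kiselev and A. J. Sievers, Phys. Rev. B **73**, 224302 (2006).
7. A. Shelkan, M. Klopov and V. Hizhnyakov, arXiv:1812.03496 (2018).
8. B. Sánchez-Rey, G. James, J. Cuevas and J. F. R. Archilla, Phys. Rev. B **70**, 014301 (2004); arXiv:nlin/0306025.
9. A. Shelkan, M. Klopov and V. Hizhnyakov, arXiv:2612.24980 (2026).
10. G. Arioli and H. Koch, arXiv:1809.04311 (2018).
11. M. Grillakis, Comm. Pure Appl. Math. **43**, 299 (1990).
12. S. Cuccagna, D. Pelinovsky and V. Vougalter, Comm. Pure Appl. Math. **58**, 1 (2005).
13. J. Cuevas-Maraver, P. G. Kevrekidis and D. E. Pelinovsky, Stud. Appl. Math. **137**, 214 (2016); arXiv:1505.02815.
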